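\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rT}{\hspace{.1em}{}^{\mathrm{t}}}
\newcommand{\kzxz}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\begin{document}

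\title[Convergence of formal Fourier-Jacobi series]{A short proof of the convergence of symmetric formal Fourier-Jacobi series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11F46; Secondary 11F50}

\begin{abstract}
We give a short proof of the theorem of Bruinier and Raum on the convergence of symmetric formal Fourier-Jacobi series of cogenus~$1$. It needs neither an algebraic relation nor a reduction to cusp forms.
\end{abstract}

\maketitle

\section{The convergence theorem}

Our conventions are those of \cite{BR}, and we recall what is needed. Fix $g\geq 2$ and $k\in\frac12\Z$. We put $e(x)=e^{2\pi i x}$ and $a[u]=\rT u a u$. Let $\calT$ be the set of positive semi-definite half-integral symmetric $g\times g$ matrices. We decompose $\tau\in\H_g$ and $t\in\calT$ as
\begin{gather*}
\tau=\begin{pmatrix}\tau_1&z\\ \rT z&\tau_2\end{pmatrix},
\qquad
t=\begin{pmatrix}n&\frac12 r\\ \frac12\rT r&m\end{pmatrix},
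\end{gather*}
where $\tau_1$ and $n$ have size $g-1$, and we write $\calT_m$ for the set of $t\in\calT$ with last diagonal entry $m$. A formal Fourier-Jacobi series of weight $k$ and cogenus~$1$ is a formal sum $f=\sum_{m\geq0}\phi_m(\tau_1,z)\,e(m\tau_2)$, in which $\phi_m$ is a Jacobi form of weight $k$ and index $m$. Each $\phi_m$ has a Fourier expansion
\begin{gather}
\label{eq:fourier}
\phi_m(\tau_1,z)=\sum_{t\in\calT_m}c(t)\,e\big(\tr(n\tau_1)+\rT r z\big),
\end{gather}
which converges absolutely and locally uniformly on $\H_{g-1}\times\C^{g-1}$, see \cite[Section~1]{Zi}. The series $f$ is \emph{symmetric} if
\begin{gather}
\label{eq:sym}
c(t)=\omega^{2k}\,c(t[u])
\quad\text{for all $t\in\calT$, $u\in\GL_g(\Z)$, and $\omega\in\C$ with $\omega^2=\det u$.}
\end{gather}
The space of symmetric series is denoted by $\operatorname{FM}^{(g)}_k$, and the space of Siegel modular forms of weight $k$ for $\Mp_{2g}(\Z)$ by $\operatorname{M}^{(g)}_k$.

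Bruinier and Raum prove in \cite[Theorem~1.2]{BRc} that $f\in\operatorname{FM}^{(g)}_k$ converges if it is a root of a nonzero polynomial $Q=\sum_{i=0}^d a_iX^i$ with $a_i\in\operatorname{M}^{(g)}_{k_0+(d-i)k}$. By the dimension estimates of \cite{BR}, such a $Q$ always exists. Following Aoki, Ibukiyama, and Poor \cite{AIP}, they first obtain convergence at torsion points and then use $Q$ to bound the partial sums. For non-cuspidal $f$ they also need convergence near the toroidal boundary and a result on divisors. Raum \cite{Ra} has carried the torsion point method over to Hermitian modular forms, and Fan \cite{Fa} has given an algebro-geometric proof in the Siegel case.

The closest earlier work is that of Pollack \cite{Po1,Po2}, who also dispenses with $Q$. For cuspidal series he proves polynomial growth of $c(t)$ by induction on $\det t$, combining reduction theory for $t$ with a quantitative Sturm bound. In \cite{Po2} he deduces the non-cuspidal case by a further argument, and he treats general levels and many other tube domains. We take from him the idea of estimating a form by its Fourier series on a Siegel set and absorbing the tail into the quantity to be bounded. The idea of lowering the index by exchanging two diagonal entries of $t$ goes back to the vanishing arguments of Aoki \cite{Ao}, see also \cite{IPY}.

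The simplification made here is to aim only at subexponential growth, and to measure $c(t)$ against the exponential of a suitable \emph{linear} function of $t$. This works equally for singular and non-singular $t$, so that cusp forms play no role. A transposition of two coordinates replaces the reduction theory for $t$, and a single termwise inequality replaces the Sturm bound and the induction on the determinant. Apart from the basic properties of Jacobi forms, we quote only Siegel's fundamental domain and the usual generators of $\Sp_{2g}(\Z)$. The following statement contains \cite[Theorem~1.2]{BRc}, since it makes no assumption about~$Q$.

\begin{theorem}
\label{thm:main}
Every $f=\sum_{m\geq0}\phi_m(\tau_1,z)\,e(m\tau_2)\in\operatorname{FM}^{(g)}_k$ converges absolutely and locally uniformly on $\H_g$, and its sum belongs to $\operatorname{M}^{(g)}_k$.
\end{theorem}

\begin{proof}
The entries of $t\in\calT$ are at most $\tr t$ in absolute value. Hence the number of $t\in\calT$ of trace $j$ grows polynomially in $j$, and
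\begin{gather}
\label{eq:theta}
\sum_{t\in\calT}e^{-\eta\tr t}<\infty\quad\text{for all $\eta>0$.}
\end{gather}
By Proposition~\ref{prop:growth} below, we have $|c(t)|\ll_{f,\eta}e^{\eta\tr t}$ for every $\eta>0$. On the set $\Im\tau\geq\eta 1_g$, the series $\sum_t c(t)\,e(\tr(t\tau))$ is therefore dominated by a constant multiple of \eqref{eq:theta}. Grouping its terms according to $m$, we see that $f$ converges as claimed to a holomorphic function.

This function is invariant under integral translations. It transforms with weight $k$ under the embedded Jacobi group, because each $\phi_m(\tau_1,z)\,e(m\tau_2)$ does, and under the embedded $\GL_g(\Z)$ by \eqref{eq:sym}. Now $\Sp_{2g}(\Z)$ is generated by the translations and $\kzxz{0}{-1_g}{1_g}{0}$, see \cite[Section~3]{Kl}. The latter matrix is the product of the inversions in the $g$ coordinates. Each of these is conjugate under a permutation matrix to the first one, which lies in the Jacobi group. As the metaplectic Jacobi group also contains the kernel of $\Mp_{2g}(\Z)\to\Sp_{2g}(\Z)$, we conclude that $f\in\operatorname{M}^{(g)}_k$.
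\end{proof}

\begin{remark}
The proof of convergence uses \eqref{eq:sym} only through the fact that $|c(t)|$ does not change when the rows and columns of $t$ are permuted simultaneously.
\end{remark}

\section{Growth of the Fourier coefficients}

We use two classical facts. First, by Siegel's reduction theory \cite[Section~3]{Kl} there is a constant $\delta>0$, depending only on $g$, such that every $\Sp_{2(g-1)}(\Z)$-orbit in $\H_{g-1}$ contains a point with imaginary part $y>\delta 1_{g-1}$. Second, the transformation law of a Jacobi form $\phi_m$ of weight $k$ and index $m$ implies that the function
\begin{gather}
\label{eq:inv}
(\det y)^{k/2}\,e^{-2\pi m\,y^{-1}[\Im z]}\,|\phi_m(\tau_1,z)|,
\qquad y=\Im\tau_1,
\end{gather}
is invariant under the Jacobi group. For $t\in\calT_m$ we put
\begin{gather*}
\ell(t)=\max\big\{0,\;2\tr n-(g-1)m\big\}.
\end{gather*}

\begin{lemma}
\label{lem:jacobi}
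For every $\eps>0$ there is a constant $C=C(g,k,\eps)$ with the following property. If $\phi_m$ is a Jacobi form of weight $k$ and any index $m\geq0$ with expansion \eqref{eq:fourier}, then
\begin{gather*}
\sup_{t\in\calT_m}|c(t)|\,e^{-\eps\tr n}
\leq C\sum_{t\in\calT_m}|c(t)|\,e^{-\delta\ell(t)}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\Omega\subset\H_{g-1}$ be the compact set on which $\Im\tau_1=\frac{\eps}{2\pi}1_{g-1}$ and the entries of $\Re\tau_1$ lie in $[0,1]$. The integral formula for Fourier coefficients shows that the left hand side is at most the supremum of $|\phi_m(\tau_1,z)|$ over $\tau_1\in\Omega$ and $z\in\R^{g-1}$.

Consider such a point $(\tau_1,z)$. Choose $\gamma\in\Sp_{2(g-1)}(\Z)$ such that $\tau_1'=\gamma\tau_1$ has imaginary part $y'>\delta1_{g-1}$. This is an open condition on $\tau_1$, so we may take $\gamma$ from a finite set that depends only on $\Omega$. In particular, $(\det y'/\det\Im\tau_1)^{k/2}\leq C$ for some $C=C(g,k,\eps)$. Applying $\gamma$ and then a lattice translation in the second variable, we move $(\tau_1,z)$ to a point $(\tau_1',\tau_1'\lambda+\mu)$ with $\lambda\in[-\frac12,\frac12]^{g-1}$ and $\mu\in\R^{g-1}$. The invariance of \eqref{eq:inv} and the expansion \eqref{eq:fourier} give
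\begin{gather*}
|\phi_m(\tau_1,z)|
\leq C\,e^{-2\pi m\,y'[\lambda]}\,|\phi_m(\tau_1',\tau_1'\lambda+\mu)|
\leq C\sum_{t\in\calT_m}|c(t)|\,e^{-2\pi\tr(y's_\lambda)},
\end{gather*}
where
\begin{gather*}
s_\lambda=n+\tfrac12\big(r\rT\lambda+\lambda\rT r\big)+m\,\lambda\rT\lambda
=t\left[\begin{pmatrix}1_{g-1}\\ \rT\lambda\end{pmatrix}\right].
\end{gather*}
The matrices $s_\lambda$ and $s_{2\lambda}$ are positive semi-definite, and $2s_\lambda=s_{2\lambda}+n-2m\,\lambda\rT\lambda$. Since $4\rT\lambda\lambda\leq g-1$, taking traces yields $4\tr s_\lambda\geq\ell(t)$. Thus
$2\pi\tr(y's_\lambda)\geq2\pi\delta\tr s_\lambda\geq\delta\ell(t)$, and the lemma follows.
\end{proof}

For a symmetric series, each term on the right hand side of the lemma either comes from a Jacobi form of index at most $\frac23m$ or is strongly damped by $e^{-\delta\ell(t)}$. The weight $w$ in the next proof is chosen so that both kinds of terms obey the same bound.

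\begin{proposition}
\label{prop:growth}
Let $f\in\operatorname{FM}^{(g)}_k$ and $\eta>0$. Then $|c(t)|\ll_{f,\eta}e^{\eta\tr t}$ for all $t\in\calT$.
\end{proposition}

\begin{proof}
Fix $\eps>0$ with $8\eps\leq\delta$ and $6g\eps\leq\eta$. For $t\in\calT_m$ put $w(t)=\tr n+6gm$, and define
\begin{gather*}
K_m=\sup\big\{|c(t)|\,e^{-\eps w(t)}\;:\;t\in\calT_0\cup\dots\cup\calT_m\big\}.
\end{gather*}
Each $K_m$ is finite, because the expansions of $\phi_0,\dots,\phi_m$ converge absolutely at the point $(\frac{i\eps}{2\pi}1_{g-1},0)$. Since $\eps w(t)\leq\eta\tr t$, it suffices to show that the sequence $(K_m)$ is bounded. We claim that
\begin{gather}
\label{eq:key}
|c(t)|\,e^{-\delta\ell(t)}\leq K_m\,e^{6g\eps m}\,e^{-\eps\tr t}
\quad\text{for all $t\in\calT_m$.}
\end{gather}

Suppose first that $\tr n\leq\frac23(g-1)m$. Then $\tr t\leq gm$, and $n_{ii}\leq\frac23m$ for some $i<g$. Exchanging the coordinates $i$ and $g$ turns $t$ into a matrix $t'\in\calT_{n_{ii}}$ with
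\begin{gather*}
w(t')\leq\tr t+6g\,n_{ii}\leq\tr t+4gm\leq6gm-\tr t.
\end{gather*}
By symmetry we have $|c(t)|=|c(t')|\leq K_me^{\eps w(t')}$. As $\ell(t)\geq0$, this gives \eqref{eq:key}.

Suppose next that $\tr n>\frac23(g-1)m$. Then $\ell(t)\geq\frac12\tr n$ and $\tr t\leq3\tr n$. Using $\delta\geq8\eps$, we find
\begin{gather*}
\eps w(t)-\delta\ell(t)\leq6g\eps m-3\eps\tr n\leq6g\eps m-\eps\tr t.
\end{gather*}
Now \eqref{eq:key} follows from $|c(t)|\leq K_me^{\eps w(t)}$, and the claim is proved.

We insert \eqref{eq:key} into Lemma~\ref{lem:jacobi} and divide by $e^{6g\eps m}$ to obtain
\begin{gather*}
\sup_{t\in\calT_m}|c(t)|\,e^{-\eps w(t)}\leq C\,K_m\sum_{t\in\calT_m}e^{-\eps\tr t}.
\end{gather*}
By the convergence of \eqref{eq:theta}, the last sum tends to $0$ as $m\to\infty$, while $C$ does not depend on $m$. For all large $m$ we therefore have $K_m\leq\max\{K_{m-1},\frac12K_m\}$. Since $K_m$ is finite, this forces $K_m\leq K_{m-1}$, and so $(K_m)$ is bounded.
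\end{proof}

\end{document}
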